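# A short proof of the sharp upper bound for the first $p$-eigenvalue of an asymptotically hyperbolic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez-Ayala and Tyrrell proved that $\lambda_{1,p}(X)\le (n/p)^p$ on every asymptotically hyperbolic manifold $X^{n+1}$. We prove this in a few lines from one pointwise inequality. The proof uses no normal form, asymptotic expansion or comparison theorem, and the compactified metric need only be continuous. A localized version gives the sharp bound on all conformally compact manifolds.

## 1. Introduction

### Setting

Let $\overline X$ be a compact connected smooth manifold of dimension $n+1\ge2$, with interior $X$ and nonempty boundary $M$. A *defining function* is a function $r\in C^1(\overline X)$ with $r>0$ on $X$, and with $r=0$ and $dr\ne0$ on $M$. A metric $g$ on $X$ is *conformally compact* if $\bar g=r^2g$ extends to a continuous Riemannian metric on $\overline X$. Put
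$$\kappa=|dr|_{\bar g}\big|_M .$$
Any other defining function has the form $r'=ar$, with $a$ positive and continuous on $\overline X$ and $dr'=a\,dr$ on $M$. So neither the definition nor $\kappa$ depends on $r$.

The metric is *asymptotically hyperbolic* if $\kappa\equiv1$. When $r$ and $\bar g$ are $C^2$, this says exactly that the sectional curvatures tend to $-1$ at $M$. Indeed, for $\bar g$-orthonormal vectors $e_1,e_2$, the conformal change formula reads
$$\sec_g(e_1,e_2)=-|dr|_{\bar g}^2+r\sum_{i=1}^2\bar\nabla^2r(e_i,e_i)+r^2\sec_{\bar g}(e_1,e_2).$$

For an open set $W\subset X$ and $1\le p<\infty$, let
$$\lambda_{1,p}(W)=\inf_f\frac{\int|df|_g^p\,dv_g}{\int|f|^p\,dv_g},$$
where $f$ ranges over the nonzero Lipschitz functions with compact support in $W$. Such an $f$ lies in $W^{1,p}_0(\Omega)$ for every domain $\Omega$ containing its support, and $C_c^\infty(\Omega)$ is dense in that space. So $\lambda_{1,p}(X)$ equals the infimum of the first Dirichlet $p$-eigenvalues of smooth bounded domains, which is the definition used in [PT].

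**Theorem 1.** *If $(X^{n+1},g)$ is asymptotically hyperbolic and $1\le p<\infty$, then*
$$\lambda_{1,p}(X)\le\Big(\frac np\Big)^p .$$

For $\bar g\in C^{3,\alpha}$ and $1<p<\infty$, this is the main theorem of Pérez-Ayala and Tyrrell [PT, Theorem 1.2].

### Previous proofs

For $p=2$, the bound follows from Mazzeo's description of the essential spectrum [M]. For general $p$, I know of three routes.

1. The proof in [PT] uses the Graham–Lee special defining function and the resulting expansion of the volume form. It tests with $r^s\phi_{\epsilon\delta}$, where $s<n/p$ and $\phi_{\epsilon\delta}$ is a two-parameter cutoff. The Rayleigh quotient is then evaluated through several pages of series expansions.

2. Pérez-Ayala [P, Theorem 1.4] proved the more general bound $\lambda_{1,p}(X)\le(n\min_M\kappa/p)^p$ for $C^{3,\alpha}$ conformally compact metrics. This is the strongest previous result I know. Its proof rests on Takeuchi's Cheng-type comparison theorem [T] and on Jin's eigenvalue estimates for large hyperbolic balls [J].

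3. Brooks [B], for $p=2$, and Lima, Montenegro and Santos [LMS], for $p>1$, proved the bound $(\theta/p)^p$ on complete manifolds of infinite volume and exponential volume growth rate $\theta$. One can combine this with a separate proof that $\theta\le n$.

### What is new

The contribution is the proof of Theorem 1 in Section 2. It uses none of the results above. Its only analytic inputs are monotone convergence and the finiteness of $\int_0^1t^b\,dt$ for $b>-1$.

Section 3 is not needed for Theorem 1. It shows that one extra step gives a local form of the theorem of [P], again for continuous $\bar g$, where curvature need not be defined. It also shows that the constant is exact at infinity on every conformally compact manifold.

The devices used are classical. Powers of $r$ appear as test functions in [PT]. Powers of a boundary distance with nearly critical exponent are the standard way to show that Hardy inequalities are sharp; see, for example, [MMP]. Testing with an integrable function of bounded logarithmic gradient is the idea of the folklore proof of $\lambda_{1,2}\le\theta^2/4$, where the function is $e^{-s\operatorname{dist}(o,\cdot)}$.

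## 2. Proof of Theorem 1

Since $g=r^{-2}\bar g$, we have
$$|df|_g=r\,|df|_{\bar g},\qquad dv_g=r^{-n-1}\,dv_{\bar g}. \tag{1}$$

Fix $s>n/p$ and $K>1$. By compactness there is $\delta>0$ such that $|dr|_{\bar g}\le K$ on $\{r<\delta\}$. Put
$$u=\min(r,\delta)^s .$$
By (1), $|du|_g=s\,r^s|dr|_{\bar g}$ on $\{r<\delta\}$, and $u$ is constant elsewhere. Hence
$$|du|_g\le sK\,u\quad\text{almost everywhere.}$$
Also
$$0<\int_Xu^p\,dv_g\le\int_X r^{sp-n-1}\,dv_{\bar g}<\infty,$$
because $r$ is a coordinate near each point of $M$ and $sp-n-1>-1$.

For $\varepsilon>0$, the function $(u-\varepsilon)_+$ is Lipschitz and has compact support in $X$. Its gradient is no larger than that of $u$, so
$$\lambda_{1,p}(X)\int_X(u-\varepsilon)_+^p\,dv_g\;\le\;\int_X|du|_g^p\,dv_g\;\le\;(sK)^p\int_Xu^p\,dv_g .$$
As $\varepsilon\downarrow0$, monotone convergence gives $\lambda_{1,p}(X)\le(sK)^p$. Now let $s\downarrow n/p$ and $K\downarrow1$. $\qquad\blacksquare$

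**Comparison with the earlier routes.** In [PT] the exponent satisfies $s<n/p$, so $r^s\notin L^p$. The cutoff region then contributes at leading order to both integrals, and both contributions must be computed. Here $s>n/p$, so the mass lost by truncation tends to zero. Truncating by subtraction creates no gradient error, and $\int u^p\,dv_g$ cancels without being evaluated.

On the volume growth route, the natural proof of $\theta\le n$ already needs the gradient bound and the integrability established above. One must then convert them into a volume estimate for geodesic balls, and convert that estimate back into a test function. Testing with $u$ itself removes both steps.

## 3. Complements

Below, $\|\cdot\|_p$ is the norm of $L^p(X,dv_g)$, with $1\le p<\infty$.

### Variable curvature at infinity

**Theorem 2.** *Let $(X^{n+1},g)$ be conformally compact, let $q\in M$, and let $U$ be an open neighbourhood of $q$ in $\overline X$. Then*
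$$\lambda_{1,p}(U\cap X)\le\Big(\frac{n\,\kappa(q)}p\Big)^p .$$
*In particular, $\lambda_{1,p}(X)\le(n\min_M\kappa/p)^p$.*

This contains [P, Theorem 1.4] and [PT, Corollary 1.3].

*Proof.* Fix $K>\kappa(q)$. Choose a smooth function $\psi\ge0$ on $\overline X$ that equals $1$ near $q$ and is supported in $U\cap\{|dr|_{\bar g}<K\}$. For $s>n/p$, put $u=\psi r^s$. As before $u\in L^p$, and (1) gives
$$|du|_g\le sK\,u+r^{s+1}|d\psi|_{\bar g}.$$
The functions $(u-\varepsilon)_+$ are Lipschitz with compact support in $U\cap X$. Testing with them, letting $\varepsilon\downarrow0$, and applying the triangle inequality, we obtain
$$\lambda_{1,p}(U\cap X)^{1/p}\,\|u\|_p\le\|du\|_p\le sK\,\|u\|_p+\Big(\int_Xr^{(sp-n)+(p-1)}\,|d\psi|_{\bar g}^p\,dv_{\bar g}\Big)^{1/p}.$$

Let $s\downarrow n/p$. The last term stays bounded, because the exponent of $r$ is positive and bounded. On the other hand, $\|u\|_p\to\infty$ by Fatou's lemma, because $\int_X\psi^p\,r^{-1}\,dv_{\bar g}=\infty$. Dividing by $\|u\|_p$ therefore gives $\lambda_{1,p}(U\cap X)^{1/p}\le nK/p$. Finally let $K\downarrow\kappa(q)$. $\qquad\blacksquare$

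### Sharpness

The matching lower bound at infinity follows from the standard divergence argument; compare [CL] and [LMS].

**Proposition 3.** *Let $(X^{n+1},g)$ be conformally compact, and let $S\subset M$ be nonempty and compact. Then*
$$\sup_{U}\lambda_{1,p}(U\cap X)=\Big(\frac{n\min_S\kappa}p\Big)^p,$$
*where $U$ ranges over the open neighbourhoods of $S$ in $\overline X$.*

*Proof.* Theorem 2 gives the inequality $\le$. For the reverse inequality, take $r$ smooth, and suppose first that $\bar g$ is smooth too.

Near $M$, put $\nu=\bar\nabla r/|dr|_{\bar g}$ and $V=-r\nu$. Then $|V|_g=1$, and by (1),
$$\operatorname{div}_gV=-r^{n+1}\operatorname{div}_{\bar g}(r^{-n}\nu)=n|dr|_{\bar g}-r\operatorname{div}_{\bar g}\nu .$$
Given $0<h<n\min_S\kappa$, there is thus a neighbourhood $U$ of $S$ with $\operatorname{div}_gV\ge h$ on $U\cap X$. Let $f$ be Lipschitz with compact support in $U\cap X$. Integration by parts and Hölder's inequality give
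$$h\|f\|_p^p\le\int_X|f|^p\operatorname{div}_gV\,dv_g\le p\,\|f\|_p^{p-1}\|df\|_p .$$
Hence $\lambda_{1,p}(U\cap X)\ge(h/p)^p$, which proves the smooth case.

If $\bar g$ is only continuous, fix $c>1$ and choose a smooth metric $\bar g'$ with $c^{-2}\bar g\le\bar g'\le c^2\bar g$. Replacing $g$ by $r^{-2}\bar g'$ changes $\kappa$ by a factor of at most $c$. It changes each Rayleigh quotient by a factor of at most $c^{p+2n+2}$. Apply the smooth case and let $c\downarrow1$. $\qquad\blacksquare$

For $S=M$, $p=2$ and smooth $\bar g$, this agrees with Mazzeo's value for the bottom of the essential spectrum [M].

### Submanifolds

Theorem 2 also gives the submanifold bound [PT, Corollary 1.9], without the Gauss equation and without assuming that $|H|$ is constant at infinity.

**Corollary 4.** *Let $(X,g)$ be asymptotically hyperbolic, with $r$ smooth and $\bar g\in C^1$. Let $\overline Y^{k+1}$, $k\ge1$, be compact and connected with nonempty boundary. Let $\iota:\overline Y\to\overline X$ be a $C^2$ immersion, transverse to $M$, with $\iota^{-1}(M)=\partial\overline Y$. Let $H$ be the trace of the second fundamental form of the interior $Y$. Then $|H|_g$ extends continuously to $\overline Y$, and with $C=\max_{\partial\overline Y}|H|_g$,*
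$$\lambda_{1,p}(Y)\le\Big(\frac kp\Big)^p\Big(1-\frac{C^2}{(k+1)^2}\Big)^{p/2}.$$

*Proof.* By transversality, $r\circ\iota$ is a defining function on $\overline Y$. So $\iota^*g$ is conformally compact, with $\kappa_Y=|(\bar\nabla r)^\top|_{\bar g}$ on $\partial\overline Y$.

Let $\bar H$ be the mean curvature vector with respect to $\bar g$. The conformal change formula $H=r^2\bar H+(k+1)\,r\,(\bar\nabla r)^\perp$ gives
$$|H|_g=\big|\,r\bar H+(k+1)(\bar\nabla r)^\perp\big|_{\bar g},$$
which is continuous on $\overline Y$. On $\partial\overline Y$ we have $r=0$ and $|\bar\nabla r|_{\bar g}=1$, so $\kappa_Y^2=1-|H|_g^2/(k+1)^2$. Apply Theorem 2 to $Y$. $\qquad\blacksquare$
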